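\documentclass[reqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\newcommand{\mc}{\operatorname{mc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Monochromatic components, resolvable coverings, and affine planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gy\'arf\'as proved that every $(q+1)$-coloring of the edges of $K_n$ has a monochromatic component on at least $n/q$ vertices, and affine planes of order $q$ show that this can be tight. In 1989 F\"uredi proved that if there is no such plane, then $n/q$ can be replaced by $n/(q-\frac1q)$. We improve this to
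\[
\frac{n}{q-\frac{1}{2\sqrt q}},
\]
which is larger for every $q$ for which no plane exists. The bound follows from a stability theorem for Gy\'arf\'as's result: if $0\le \ep\le \frac1{2\sqrt q}$ and all monochromatic components have at most $n/(q-\ep)$ vertices, then the coloring is a blow-up of an affine plane of order $q$ with at most $2\ep(q+1)$ points left out. Baer subplanes show that the range of $\ep$ in this theorem is optimal up to a factor $2+o(1)$.

The proof regards the components as the blocks of a resolvable covering design with unequal block sizes. We reweight the covering by solving a least squares problem, and use the optimality conditions to find a large set of points in which every pair is covered exactly once. This set can then be completed to a plane.
\end{abstract}

\section{Introduction}

A graph or its complement is connected, and the following theorem of Gy\'arf\'as \cite{G77} extends this fact to any number of colors. Let $\mc_r(n)$ be the largest integer $m$ such that every $r$-coloring of the edges of $K_n$ has a monochromatic component with at least $m$ vertices. We write the number of colors as $r=q+1$, and the colors are $0,1,\dots,q$.

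\begin{theorem}[Gy\'arf\'as \cite{G77}]\label{gyarfas}
For all $q\ge2$ we have $\mc_{q+1}(n)\ge n/q$.
\end{theorem}

The extremal colorings come from finite geometry. Take an affine plane $\Pi$ of order $q$ and label its parallel classes by the colors. Partition $V(K_n)$ into \emph{cells} $V_p$, $p\in\Pi$, some of which may be empty. For $p\ne p'$, give all edges between $V_p$ and $V_{p'}$ the color of the line through $p$ and $p'$, and color the edges inside the cells arbitrarily. We call such a coloring \emph{affine}. Each monochromatic component lies in the union of the cells of a line, so Theorem \ref{gyarfas} is tight if $\Pi$ exists and $q^2$ divides $n$.

By the Bruck--Ryser theorem \cite{BR}, there are infinitely many $q$ for which no affine plane of order $q$ exists, the smallest being $q=6$. For such $q$ the value of $\mc_{q+1}(n)$ is not known even asymptotically (see \cite[Section 4]{DK}). Using fractional matchings in hypergraphs, F\"uredi showed that Theorem \ref{gyarfas} is not tight in this case.

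\begin{theorem}[F\"uredi \cite{F89}]\label{furedi}
If there is no affine plane of order $q$, then $\mc_{q+1}(n)\ge n/(q-\frac1q)$.
\end{theorem}

Many variants of Theorem \ref{gyarfas} have been studied since then. We refer to the survey \cite{G11}, to \cite{DK} for host graphs of large minimum degree, and to \cite{CLT} for components with many edges. As far as we know, however, Theorem \ref{furedi} has remained the best lower bound for the original problem. Our main result improves it.

\begin{theorem}\label{main}
If there is no affine plane of order $q$, then
\[
\mc_{q+1}(n)>\frac{n}{q-\frac1{2\sqrt q}}.
\]
\end{theorem}

Since $\frac1{2\sqrt q}>\frac1q$ for $q\ge5$, this is stronger than Theorem \ref{furedi} in every case to which that theorem applies. The gain over $n/q$ goes from order $n/q^3$ to order $n/q^{5/2}$. For seven colors, the lower bound $6n/35=(0.1714\ldots)n$ becomes $(0.1725\ldots)n$. We do not determine $\mc_{q+1}(n)$, and we discuss the remaining gap in Section \ref{conclusion}.

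We deduce Theorem \ref{main} from a stability version of Theorem \ref{gyarfas}, which holds for every $q$.

\begin{theorem}\label{stability}
Let $q\ge2$ and $0\le\ep\le\frac1{2\sqrt q}$. Suppose that a $(q+1)$-coloring of $K_n$ has no monochromatic component with more than $n/(q-\ep)$ vertices. Then an affine plane of order $q$ exists, the coloring is affine, and at most $2\ep(q+1)$ of its cells are empty.
\end{theorem}

Note that there are no exceptional vertices or edges in this statement. Both of its parameters have the right order of magnitude. An affine coloring with $k$ empty cells and all other cells of equal size satisfies the hypothesis on components with $\ep=k/q$. More interestingly, Theorem \ref{stability} allows only $O(\sqrt q)$ empty cells, but for $\ep=\frac1{\sqrt q}+\frac1q$ there can already be $q+\sqrt q$ of them (Example \ref{baer}).

The same proof gives a result on hypergraphs. A hypergraph is \emph{$(q+1)$-partite} if its vertex set has $q+1$ parts and each edge has exactly one vertex in each part. It is \emph{intersecting} if any two edges meet. We write $\nu^*$ for the fractional matching number, which equals the fractional cover number. A \emph{truncated projective plane} of order $q$ is the dual of an affine plane of order $q$.

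\begin{corollary}\label{hyper}
Let $q\ge2$, and let $H$ be an intersecting $(q+1)$-partite hypergraph without isolated vertices. If $\nu^*(H)\ge q-\frac1{2\sqrt q}$, then $H$ is a subhypergraph of a truncated projective plane of order $q$.
\end{corollary}

\section{Resolvable coverings, words, and partial planes}\label{tools}

In this section we restate the problem in terms of weighted coverings, introduce a quadratic function which measures the distance from a plane, and record two facts about planes. Throughout, $q\ge2$. For a function $w$ and a set $S$ we write $w(S)$ for the sum of $w$ over $S$.

\subsection{Weighted resolvable coverings}

A \emph{resolvable covering} with $q+1$ classes is a finite set $V$ with partitions $\cP_0,\dots,\cP_q$, whose parts are called \emph{blocks}, such that any two elements of $V$ lie in a common block. Blocks of different classes are counted separately even if they coincide as sets. A \emph{weighting} is a function $w\colon V\to\mathbb R_{\ge0}$. It is \emph{feasible} if $w(B)\le1$ for every block $B$.

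Every $(q+1)$-coloring of $K_n$ gives such a covering, where $\cP_i$ consists of the components of color $i$, including the one-vertex components. All the results of the introduction will follow from the next theorem.

\begin{theorem}\label{covering}
Suppose that a resolvable covering with $q+1$ classes has a feasible weighting with $w(V)\ge q-\frac1{2\sqrt q}$. Then there are an affine plane $\Pi$ of order $q$, with parallel classes labeled $0,\dots,q$, and a map $\phi\colon V\to\Pi$ such that, for each $i$, the blocks of $\cP_i$ are exactly the sets $\phi^{-1}(L)$ with $L$ a line of class $i$.
\end{theorem}

\subsection{Words and the defect}

If every class has $q$ blocks, then we can describe an element by listing the blocks which contain it. So let $\Omega$ be the set of \emph{words} $x=(x_0,\dots,x_q)$ with entries in $[q]$. The \emph{lines of class $i$} are the $q$ sets $\{x\in\Omega:x_i=a\}$, $a\in[q]$. Let $\lambda(x,y)$ be the number of lines containing both $x$ and $y$, that is, the number of coordinates in which they agree.

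A set of words is \emph{intersecting} if $\lambda(x,y)\ge1$ for any two of its members, and \emph{linear} if $\lambda(x,y)=1$ for any two distinct members. A member of a linear set is determined by any two of its coordinates, so a linear set has at most $q^2$ words. A linear set $\Pi$ of exactly $q^2$ words is called a \emph{plane}. In a plane, any two lines of different classes share exactly one word, and each line contains $q$ words. Thus $\Pi$, with the traces of the lines, is an affine plane of order $q$.

Put $Q(x,y)=(\lambda(x,y)-1)/q$. Then $Q(x,x)=1$, and $Q$ is nonnegative on any intersecting set. The \emph{defect} of a function $z\colon\Omega\to\mathbb R_{\ge0}$ is
\[
\Delta(z)=q^2-2z(\Omega)+\sum_{x,y\in\Omega}Q(x,y)z_xz_y .
\]
For instance, if $z$ is supported on a plane $\Pi$, then $\Delta(z)=\sum_{p\in\Pi}(1-z_p)^2$.

The function $Q$ is a reproducing kernel of the kind used in Delsarte's theory of codes \cite{D}. Let $\cH$ be the space of real functions on $\Omega$ spanned by the indicator functions $1_L$ of the lines. It is spanned by the constant function $\one$ together with $q-1$ indicators from each class, so $\dim\cH\le q^2$. Define
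\[
\langle f,g\rangle=\frac{q^2}{|\Omega|}\sum_{x\in\Omega}f(x)g(x).
\]
Then $\|\one\|^2=q^2$ and $\langle\one,1_L\rangle=\|1_L\|^2=q$. For distinct lines, $\langle1_L,1_{L'}\rangle$ is $0$ if they have the same class and $1$ otherwise. For $x\in\Omega$ let
\[
v_x=\frac1q\Big(\sum_{L\ni x}1_L-\one\Big)\in\cH .
\]

\begin{observation}\label{kernel}
We have $\langle v_x,f\rangle=f(x)$ for all $f\in\cH$. Consequently $\langle v_x,v_y\rangle=Q(x,y)$ and $\Delta(z)=\|\one-\sum_xz_xv_x\|^2$.
\end{observation}

\begin{proof}
For every line $L$ we have $\langle v_x,1_L\rangle=\frac1q\big(q\,1_L(x)+q-q\big)=1_L(x)$. The rest follows from linearity and the identity $v_y(x)=Q(x,y)$.
\end{proof}

\subsection{Completing a linear set to a plane}

The following is a special case of Vanstone's embedding theorem for $(r,1)$-designs \cite{V}. We include the short proof.

\begin{proposition}\label{complete}
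Every linear set with at least $q^2-q-1$ words is contained in a plane.
\end{proposition}

\begin{proof}
Let $P$ be linear with $m=q^2-k$ words, where $1\le k\le q+1$. It suffices to add one word to $P$ while keeping it linear. The words of $P$ on a line differ in every other coordinate, so $g_L=q-|L\cap P|$ is a nonnegative integer. From $\sum_L|L\cap P|=(q+1)m$ and $\sum_L|L\cap P|^2=m(m+q)$ we get
\[
\sum_Lg_L=k(q+1)\qquad\text{and}\qquad\sum_Lg_L^2=k(q+k).
\]
If no $g_L$ equals $1$, then $g_L^2\ge2g_L$ for all $L$, which forces $k\ge q+2$. Hence some line $B$ contains exactly $q-1$ words of $P$.

In each of the other $q$ classes, exactly one line is disjoint from $B\cap P$. Let $x$ be the word lying on $B$ and on these $q$ lines. Clearly $\lambda(x,p)=1$ for $p\in B\cap P$. If $p\in P\setminus B$, then the words of $B\cap P$ lie on $q-1$ different lines through $p$, none in the class of $B$. So exactly one line through $p$ outside that class is disjoint from $B\cap P$, and again $\lambda(x,p)=1$.
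\end{proof}

We also need the fact that a word outside a plane conflicts with many words of the plane.

\begin{proposition}\label{outside}
Let $\Pi$ be a plane and let $x\in\Omega\setminus\Pi$. Then $\lambda(x,p)\ge2$ for some $p\in\Pi$, and $\lambda(x,p')=0$ for at least $q-1$ words $p'\in\Pi$.
\end{proposition}

\begin{proof}
Two of the lines through $x$ meet in a word $p\in\Pi$, and $k=\lambda(x,p)$ satisfies $2\le k\le q$. Let $L$ be one of the $q+1-k$ lines which contain $p$ but not $x$. Of the lines through $x$, one is disjoint from $L$, and $k$ meet $L\cap\Pi$ only in $p$. Each of the other $q-k$ contains one word of $L\cap\Pi$. So at least $(q-1)-(q-k)=k-1$ words of $L\cap\Pi$ lie on no line through $x$. Summing over $L$ gives at least $(q+1-k)(k-1)\ge q-1$ such words.
\end{proof}

\section{Large monochromatic components}

\subsection{Intersecting sets of small defect}

The main step is to show that small defect forces a plane. By Example \ref{sharpdefect}, the bound $2q/7$ below is optimal up to the constant factor.

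\begin{theorem}\label{defect}
Let $\cC\subseteq\Omega$ be intersecting, and suppose that some nonnegative function supported on $\cC$ has defect at most $2q/7$. Then $\cC$ is contained in a plane $\Pi$, and $|\Pi\setminus\cC|\le2q/7$.
\end{theorem}

As in the theorem of Motzkin and Straus \cite{MS}, we get structure by optimizing the weights in a quadratic form.

\begin{proof}
The cone generated by the vectors $v_x$, $x\in\cC$, is closed, so it has a point nearest to $\one$. By Carath\'eodory's theorem, this point can be written as $\sum_{p\in P}z_pv_p$, where $P\subseteq\cC$, all $z_p$ are positive, and the vectors $v_p$ are linearly independent. In particular $|P|\le q^2$. Put $z=0$ outside $P$, and set
\[
\rho=\one-\sum_{p\in P}z_pv_p,\qquad \Delta=\Delta(z)=\|\rho\|^2\le\frac{2q}7 .
\]
By minimality, $\langle\rho,v_p\rangle=0$ for all $p\in P$. That is,
\begin{equation}\label{opt}
\sum_{p'\in P}Q(p,p')z_{p'}=1\qquad\text{for all }p\in P.
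\end{equation}
For $p\in P$ define
\begin{equation}\label{udef}
u_p=1-z_p=\frac1q\sum_{p'\in P\setminus\{p\}}\big(\lambda(p,p')-1\big)z_{p'}\ge0,
\end{equation}
and put $u=0$ outside $P$. Thus $u_p=0$ if and only if $p$ agrees in exactly one coordinate with every other word of $P$. Since $\Delta=\langle\rho,\one\rangle=q^2-z(P)$, we have
\begin{equation}\label{totals}
z(P)=q^2-\Delta\qquad\text{and}\qquad u(P)=|P|-z(P)\le\Delta .
\end{equation}
Our aim is to show that $u$ vanishes on all but a small part of $P$.

\begin{claim}\label{bessel}
For every $f\in\cH$ we have $\sum_{p\in P}z_pf(p)^2\le\|f\|^2$.
\end{claim}

\begin{proof}
Let $S$ denote the sum, and let $g=\sum_{p\in P}z_pf(p)v_p$. Since $Q\ge0$ on $P$, equation \eqref{opt} gives
\[
\|g\|^2=\sum_{p,p'\in P}Q(p,p')z_pz_{p'}f(p)f(p')\le\sum_{p,p'\in P}Q(p,p')z_pz_{p'}\,\frac{f(p)^2+f(p')^2}2=S .
\]
Hence $S=\langle f,g\rangle\le\|f\|\sqrt S$.
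\end{proof}

For a line $L$ let $h_L=\langle\rho,1_L\rangle=q-z(L)$. Claim \ref{bessel} with $f=1_L$ shows that $h_L\ge0$.

\begin{claim}\label{gap}
If a line $B$ satisfies $h_B+u(B)<1$, then $u(B)=0$.
\end{claim}

\begin{proof}
Let $A=B\cap P$. The integer $|A|=q-h_B+u(B)$ lies strictly between $q-1$ and $q+1$. Therefore $|A|=q$ and $u(B)=h_B<\frac12$.

Call a line outside the class of $B$ \emph{missed} if it contains no word of $A$, and \emph{crowded} if it contains at least two. Let $t$ be the number of missed lines. Each class distributes the $q$ words of $A$ among $q$ lines. So the class of any missed line also contains a crowded line, and
\begin{equation}\label{surplus}
\sum_{L\text{ crowded}}\big(|L\cap A|-1\big)=t .
\end{equation}
If $p\in P\setminus A$, then the $q$ lines through $p$ outside the class of $B$ cover $A$, because $P$ is intersecting.

Suppose first that $t=0$. Then every line outside the class of $B$ contains exactly one word of $A$. Hence two words of $A$ lie on no common line other than $B$. Also, each $p\in P\setminus A$ has $\sum_{p'\in A}\lambda(p,p')=q=|A|$, so all terms of this sum equal $1$. Thus $u(B)=0$, as required.

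Now suppose that $t\ge1$. We will derive a contradiction. A crowded line $L$ has $z(L\cap A)\ge2-u(B)>\frac32$. So \eqref{udef} and \eqref{surplus} give
\[
\frac q2>q\,u(B)\ge\sum_{\substack{p,p'\in A\\ p\ne p'}}\big(\lambda(p,p')-1\big)z_{p'}=\sum_{L\text{ crowded}}\big(|L\cap A|-1\big)\,z(L\cap A)\ge\frac{3t}2,
\]
and hence $t<q/3$.

Let $U$ be the set of words of $P$ which lie on a missed line. We first show that $U$ has large weight. Let $f$ be the sum of the indicators of the missed lines. Then $\langle f,\one\rangle=tq$ and $\|f\|^2\le t(q+t-1)$. The function $\one-\frac q{q+t-1}f$ equals $1$ on $P\setminus U$, so Claim \ref{bessel} gives
\[
z(P)-z(U)\le\Big\|\one-\frac q{q+t-1}f\Big\|^2\le q^2-\frac{tq^2}{q+t-1}.
\]
Put $s=\sqrt{t(t-1)}$, so that $s<t-\frac12$. Using \eqref{totals}, $t<q/3$ and $\Delta\le2q/7$, we obtain
\begin{equation}\label{Ularge}
z(U)\ge\frac{tq^2}{q+t-1}-\Delta>\frac{3q}4\Big(t-\frac8{21}\Big)>\frac{3q}4\,s .
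\end{equation}
In particular $U\neq\emptyset$.

Next we show that many pairs in $U$ lie on two common lines. Let $p\in U$. Then $p\notin A$, so the $q$ lines through $p$ outside the class of $B$ cover the $q$ words of $A$. One of these lines is missed, so another one is crowded. By \eqref{surplus} there are at most $t$ crowded lines, and each missed line has one of them in its own class. So there are at most $t(t-1)=s^2$ pairs consisting of a missed line and a crowded line of different classes. It follows that $s>0$, and that $U$ can be partitioned into at most $s^2$ parts, each contained in two distinct lines.

If $p$ belongs to the part $C$, then \eqref{udef} gives $qu_p\ge z(C)-z_p\ge z(C)-1$. By \eqref{totals}, the Cauchy--Schwarz inequality, \eqref{Ularge} and $s<q/3$, we conclude that
\[
q\Delta\ge q\sum_{p\in U}z_pu_p\ge\sum_Cz(C)^2-z(U)\ge\frac{z(U)}s\Big(\frac{z(U)}s-s\Big)>\frac{3q}4\Big(\frac{3q}4-\frac q3\Big)=\frac{5q^2}{16}.
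\]
This contradicts $\Delta\le2q/7$.
\end{proof}

Let $Z=\{p\in P:u_p>0\}$.

\begin{claim}\label{small}
$z(Z)<2q/3$.
\end{claim}

\begin{proof}
For $p\in P$ we have
\[
\sum_{L\ni p}h_L=\langle\rho,qv_p+\one\rangle=\Delta
\qquad\text{and}\qquad
\sum_{L\ni p}u(L)=u(P)+q\sum_{p'\in P}Q(p,p')u_{p'} .
\]
If $p\in Z$, then by Claim \ref{gap} each of the $q+1$ lines through $p$ has $h_L+u(L)\ge1$. Together with \eqref{totals}, this gives
\[
q+1-2\Delta\le q\sum_{p'\in P}Q(p,p')u_{p'}\qquad\text{for all }p\in Z .
\]
Multiply by $z_p$ and sum over $p\in Z$. By \eqref{opt} we have $\sum_{p\in Z}Q(p,p')z_p\le1$ for each $p'\in P$, so
\[
(q+1-2\Delta)\,z(Z)\le q\,u(P)\le q\Delta .
\]
Therefore $z(Z)\le\frac{2q^2/7}{3q/7+1}<\frac{2q}3$.
\end{proof}

Now let $P_0=P\setminus Z$. Each word of $P_0$ has weight $1$ and agrees in exactly one coordinate with every other word of $P$. So $P_0$ is linear, and by \eqref{totals} and Claim \ref{small},
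\[
|P_0|=q^2-\Delta-z(Z)>q^2-\frac{2q}7-\frac{2q}3>q^2-q .
\]
By Proposition \ref{complete}, $P_0$ is contained in a plane $\Pi$, and $|\Pi\setminus P_0|\le q-1$.

Suppose that $x\in P\setminus\Pi$. By Proposition \ref{outside}, at least $q$ words $p\in\Pi$ have $\lambda(x,p)\ne1$. None of them is in $P_0$, which is a contradiction. Hence $P\subseteq\Pi$. Since $|P|\ge z(P)=q^2-\Delta$, we get $|\Pi\setminus P|\le2q/7<q-1$. Applying Proposition \ref{outside} once more, we see that every word outside $\Pi$ has no coordinate in common with some word of $P$. As $\cC$ is intersecting, $\cC\subseteq\Pi$.
\end{proof}

\subsection{Reducing the number of blocks}

Theorem \ref{defect} applies to coverings with exactly $q$ blocks in each class, but a color may have many more components than that. We show that the surplus blocks can be merged at a small cost. The first step, passing to a basic solution of the linear program, follows F\"uredi \cite{F81,F89}.

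\begin{proposition}\label{merge}
Let $\ep=\frac1{2\sqrt q}$, and suppose that a resolvable covering with $q+1$ classes has a feasible weighting of total weight at least $q-\ep$. By merging blocks within classes, one can obtain a covering with exactly $q$ blocks in each class which has a weighting $w$, not necessarily feasible, such that
\[
w(V)=q-\ep\qquad\text{and}\qquad\sum_B\big(1-w(B)\big)^2\le(q+1)\ep^2+\frac1{39}.
\]
\end{proposition}

\begin{proof}
Put $W=q-\ep$. The feasible weightings of total weight $W$ form a nonempty polytope. Let $w$ be a vertex of it. Since $W<q$, each class has at most $q-1$ blocks of weight exactly $1$. So $w$ has at most $1+(q+1)(q-1)=q^2$ nonzero values, and $\sum_vw(v)^2\ge W^2/q^2$.

As long as some class has two blocks of total weight at most $1$, merge them. We keep the notation $\cP_i$ for the resulting classes. Now $w$ is still feasible, and any two blocks of a class have total weight greater than $1$. Each pair of elements lies in a block and each element lies in $q+1$ blocks, so
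\[
\sum_Bw(B)^2\ge W^2+q\sum_vw(v)^2\ge\frac{q+1}qW^2 .
\]
Define
\[
\mu_i=\sum_{B\in\cP_i}w(B)\big(1-w(B)\big)-\ep+\ep^2 .
\]
Since $W-W^2/q=\ep-\ep^2/q$, it follows that
\begin{equation}\label{budget}
\sum_{i=0}^q\mu_i\le(q+1)\Big(1-\frac1q\Big)\ep^2<q\ep^2=\frac14 .
\end{equation}

Fix $i$, and call $1-w(B)$ the \emph{slack} of a block $B$. As $W>q-1$, the class $\cP_i$ has $q+e$ blocks for some $e\ge0$. Their slacks are nonnegative and add up to $e+\ep$. Let $\eta$ be the smallest weight of a block of $\cP_i$.

\smallskip
\textbf{Case 1} ($e=0$). The squares of the slacks add up to at most $\ep^2$, and hence $\mu_i\ge0$.

\smallskip
\textbf{Case 2} ($e\ge1$ and $\eta\ge\frac12$). Here $\mu_i\ge\frac{1+\ep}2-\ep>\frac14$, because $\ep<\frac12$.

\smallskip
\textbf{Case 3} ($e\ge1$ and $\eta<\frac12$). All blocks other than the lightest have weight greater than $1-\eta$, and their slacks add up to $e-1+\ep+\eta$. Using $\ep^2-\ep\eta\ge-\eta^2/4$, we get
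\begin{equation}\label{case3}
\mu_i\ge(1-\eta)(e-1+\ep+2\eta)-\ep+\ep^2\ge\frac{e-1}2+2\eta-\frac94\eta^2\ge0 .
\end{equation}

\smallskip
Thus all $\mu_i$ are nonnegative, and by \eqref{budget} each is less than $\frac14$. So Case 2 does not occur, and in Case 3 we have $e=1$. The concave function $2\eta-\frac94\eta^2$ exceeds $\frac14$ at both $\eta=\frac16$ and $\eta=\frac12$, so in Case 3 we also have $\eta<\frac16$. Then \eqref{case3} gives $\mu_i\ge\frac{13}8\eta$, and therefore $\eta^2\le\frac4{39}\mu_i$.

In each class of Case 3, merge the two lightest blocks. Let their weights be $\eta$ and $1-\delta$, so that $0\le\delta<\eta$. The other $q-1$ blocks have slacks in $[0,\delta]$ which add up to $\ep+\eta-\delta$. After the merge, the sum of $(1-w(B))^2$ over the class is therefore at most
\[
\delta(\ep+\eta-\delta)+(\eta-\delta)^2=\delta\ep+(\eta-\delta)\eta\le\eta\max\{\ep,\eta\}\le\ep^2+\frac4{39}\mu_i .
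\]
The last bound also holds for the classes of Case 1. Summing over all classes and using \eqref{budget} finishes the proof.
\end{proof}

\subsection{The proofs of Theorems \ref{main} and \ref{stability}}

We first combine the two preceding subsections.

\begin{proof}[Proof of Theorem \ref{covering}]
Take the merged covering and the weighting $w$ given by Proposition \ref{merge}, with $\ep=\frac1{2\sqrt q}$ and $W=q-\ep$. Number the merged blocks of each class by $1,\dots,q$. Let $\phi(v)\in\Omega$ be the word which lists the merged blocks containing $v$. Then $\cC=\phi(V)$ is intersecting. Put $z_x=q\,w(\phi^{-1}(x))$. With sums taken over the merged blocks, we have $\sum_{x,y}\lambda(x,y)z_xz_y=q^2\sum_Bw(B)^2$, and so
\begin{align*}
\Delta(z)&=q^2-2qW+q\Big(\sum_Bw(B)^2-W^2\Big)\\
&=q\Big(\sum_B\big(1-w(B)\big)^2-\ep^2\Big)\le q\Big(\frac14+\frac1{39}\Big)<\frac{2q}7 .
\end{align*}
By Theorem \ref{defect}, $\cC$ lies in a plane $\Pi$, and every line contains at least $q-\lfloor2q/7\rfloor\ge2$ words of $\cC$.

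It remains to check that no blocks were actually merged. Let $L$ be a line of class $i$, and let $v,v'\in\phi^{-1}(L)$ have different images. These images agree only in coordinate $i$, so an original block containing $v$ and $v'$ must belong to $\cP_i$. Since $L$ contains at least two words of $\cC$, it follows that all of $\phi^{-1}(L)$ lies in one original block of $\cP_i$. On the other hand, $\phi^{-1}(L)$ is a union of such blocks, so it is a single block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability} and Theorem \ref{main}]
Consider a coloring as in Theorem \ref{stability}, and the covering formed by its monochromatic components. The constant weighting $w\equiv(q-\ep)/n$ is feasible, so Theorem \ref{covering} gives $\Pi$ and $\phi$. Let $V_p=\phi^{-1}(p)$. If an edge between distinct cells $V_p$ and $V_{p'}$ has color $i$, then its ends lie in a block of $\cP_i$, so the line through $p$ and $p'$ has class $i$. Hence the coloring is affine.

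Let $X$ be the set of points whose cells are empty, and suppose that $k=|X|\ge1$. For a line $L$ put $d_L=1-w(\phi^{-1}(L))\ge0$. The numbers $d_L$ add up to $\ep$ in each class. If $p\in X$, then the $q+1$ lines through $p$ partition the vertex set, so $\sum_{L\ni p}d_L=1+\ep$. Let $m_i\ge1$ be the largest number of points of $X$ on a line of class $i$. Two points lie on only one line, so
\[
\sum_i(m_i-1)^2\le\sum_im_i(m_i-1)\le k^2 .
\]
By the Cauchy--Schwarz inequality,
\[
(1+\ep)k=\sum_Ld_L|L\cap X|\le\ep\sum_im_i\le\ep(q+1)+\ep k\sqrt{q+1}.
\]
As $\sqrt{q+1}\le\sqrt q+1$, we get $(1-\ep\sqrt q)k\le\ep(q+1)$, and so $k\le2\ep(q+1)$. This proves Theorem \ref{stability}. Theorem \ref{main} follows by taking $\ep=\frac1{2\sqrt q}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyper}]
Let $V$ be the edge set of $H$, and let $\cP_i$ group the edges according to their vertex in the $i$th part. This is a resolvable covering, and its feasible weightings are the fractional matchings of $H$. Theorem \ref{covering} identifies the vertices of $H$ with the lines of an affine plane of order $q$, in such a way that each edge $e$ is the set of lines through the point $\phi(e)$.
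\end{proof}

\subsection{Sharpness}

Our first example shows that Theorem \ref{stability} becomes false if its range of $\ep$ is extended to $\frac1{\sqrt q}+\frac1q$.

\begin{example}\label{baer}
Let $b\ge3$ be a prime power, let $q=b^2$, and let $\ep=(b+1)/q$. For infinitely many $n$ there is an affine $(q+1)$-coloring of $K_n$ in which all monochromatic components have at most $n/(q-\ep)$ vertices and $q+b$ cells are empty.
\end{example}

\begin{proof}
Let $\Sigma$ be a Baer subplane of $PG(2,q)$. It has $q+b+1$ points, and every line of $PG(2,q)$ is either a \emph{tangent}, meeting $\Sigma$ in one point, or a \emph{secant}, meeting it in $b+1$ points. Choose a tangent as the line at infinity, and let $s$ be its point in $\Sigma$. For an affine point $p$, put $|V_p|=0$ if $p\in\Sigma$. Put $|V_p|=b+1$ if $p\notin\Sigma$ and $p$ lies on one of the $b+1$ secants through $s$. Put $|V_p|=b$ otherwise.

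An affine tangent through $s$ carries $bq$ vertices, and a secant through $s$ carries $(q-b)(b+1)=bq-b$ vertices. Hence $n=bq^2-b(b+1)=bq(q-\ep)$. A line not through $s$ meets each secant through $s$ in an affine point. If this line is a tangent, then exactly one of these $b+1$ points is in $\Sigma$, and the line carries $b(q-1)+b=bq$ vertices. If it is a secant, then all of these points are in $\Sigma$, and it carries $b(q-b-1)$ vertices.

So every component has at most $bq=n/(q-\ep)$ vertices, and $q+b$ cells are empty. Each line has at least two nonempty cells, so the nonempty cells are determined by the coloring. Multiplying all cell sizes by a constant gives infinitely many $n$.
\end{proof}

The second example shows that $2q/7$ cannot be replaced by $q-1$ in Theorem \ref{defect}.

\begin{example}\label{sharpdefect}
If an affine plane of order $q$ exists, then there is an intersecting set of words which lies in no plane and supports a nonnegative function of defect $q-1$.
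\end{example}

\begin{proof}
Take a plane $\Pi$, a word $p\in\Pi$, and the line $L$ of class $0$ through $p$. Let $P=(\Pi\setminus L)\cup\{p\}$, and obtain $x$ from $p$ by changing coordinate $0$. The set $P\cup\{x\}$ is intersecting, and it lies in no plane because $\lambda(x,p)=q$. The indicator function of $P$ has defect $|\Pi\setminus P|=q-1$.
\end{proof}

\section{Conclusion}\label{conclusion}

Let $\gamma(q)$ be the largest real number such that $\mc_{q+1}(n)\ge n/(q-\gamma(q))$ for all $n$. If an affine plane of order $q$ exists, then $\gamma(q)=0$. We have shown that otherwise $\gamma(q)\ge\frac1{2\sqrt q}$. In the other direction, $\gamma(q)\le1$ whenever $q-1$ is a prime power, as a plane of order $q-1$ shows. This applies to infinitely many $q$ for which no plane exists, for example to every $q\equiv6\pmod8$ with $q-1$ prime. So the following problem remains.

\begin{problem}
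Is there an absolute constant $c>0$ such that $\gamma(q)\ge c$ whenever there is no affine plane of order $q$?
\end{problem}

Examples \ref{baer} and \ref{sharpdefect} show that our method stops at the order $q^{-1/2}$. Beyond it, the defect can be larger than $q$, and such a defect does not force an intersecting set into a plane. Further progress seems to require a completion theorem for linear sets which miss far more than $q$ words, perhaps along the lines of Metsch's results \cite{M} for nets and linear spaces.

The coloring in Example \ref{baer} is still affine, so the first two conclusions of Theorem \ref{stability} may hold in a longer range than the third.

\begin{question}
For a prime power $q$, how large can $\ep$ be if every $(q+1)$-coloring of $K_n$ whose monochromatic components have at most $n/(q-\ep)$ vertices is affine? Does the bound $O(\ep q)$ on the number of empty cells hold for all $\ep\le c/\sqrt q$, for every fixed $c<1$?
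\end{question}

\end{document}
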